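# Centres, Coherence and Actions for Premonoidal and Freyd Bicategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freyd categories, which model call-by-value languages, can be presented as actions of monoidal categories. This presentation reaches every premonoidal category, because the centre is always a monoidal category of values. Paquet and Saville lifted the presentation to bicategories, assuming that a monoidal bicategory of values is given and that the actions agree strictly with its tensor product on objects.

Here we remove both assumptions. We extend the correspondence to fully weak actions, and we determine exactly which premonoidal bicategories it reaches. Not all of them arise from actions, and coherence can fail. Both properties are equivalent to two independent equations between the unitors. When these hold there are two monoidal centres, left and right, and every Freyd action is a restriction of their canonical actions.

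## 1 Introduction

In a call-by-value language, values may be moved past other programs, while computations generally may not. A Freyd category [9] records this distinction as an identity-on-objects functor from a monoidal category of values to a premonoidal category of computations. Two facts make the theory easy to use. A Freyd category amounts to a compatible pair of actions of the values on the computations [8]. And every premonoidal category underlies a Freyd category, whose values are the central maps [13].

Paquet and Saville [11] introduced premonoidal and Freyd *bicategories*, for models such as spans and games in which composition is only weakly associative. Their main theorem [11, Theorem 23] lifts the first fact, for a special class of actions. They observe that the usual proof of the second fact breaks down, and they leave open the structure of the centre. In this paper we prove the first fact for general actions and find the exact range of validity of the second.

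### 1.1 Bicategorical preliminaries

We suppress the constraint cells of bicategories and pseudofunctors, as coherence permits. We write $\circ$ for horizontal composition and $\cdot$ for vertical composition, and reserve juxtaposition for the tensor product. A pseudonatural transformation $t:F\Rightarrow G$ has *naturality cells* $\bar t_f:t\circ Ff\Rightarrow Gf\circ t$. An *icon* is an oplax transformation whose 1-cell components are identities.

A *separate* pseudofunctor, transformation or modification of several variables has the relevant structure in each variable when the others are fixed at objects. Given a separate pseudofunctor $F$ and 1-cells $f:A\to A'$ and $g:B\to B'$ in two of its variables, a *square* on $(f,g)$ is an invertible 2-cell
$$F(f,B')\circ F(A,g)\Rightarrow F(A',g)\circ F(f,B).$$
We use three standard facts.

**(B1) Several variables** [4, 3, 1]. Up to a canonical invertible icon, which we also suppress, a pseudofunctor of two variables is a separate pseudofunctor with *interchange* squares $c(f,g)$. These must be natural in 2-cells and preserve identities and composition in each of $f$ and $g$. One puts $F(f,g)=F(A',g)\circ F(f,B)$. Between pseudofunctors of several variables, a pseudonatural transformation or icon is a separate one that commutes with the interchange squares of each pair of variables. A modification is just a separate modification.

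**(B2) Transport of structure.** Given a pseudofunctor $P$ and equivalences $e_A:PA\to QA$, one can extend $Q$ to a pseudofunctor and $e$ to a pseudonatural equivalence. Any two extensions differ by a unique invertible icon commuting with $e$. Next let $e$ be a pseudonatural equivalence, $v$ a pseudonatural transformation, and $w$ a family of 1-cells with isomorphisms $e\circ w\cong v$ (or $w\circ e\cong v$). Then $w$ has a unique pseudonatural structure making these a modification. Finally, a family of 2-cells is a modification if its whiskering by pseudonatural equivalences is one.

**(B3) Coherence** [3, 5]. In a monoidal bicategory, parallel 2-cells built formally from the structural data, over object variables, are equal.

### 1.2 Premonoidal bicategories

A *binoidal* bicategory is a bicategory $\mathcal B$ with a separate pseudofunctor $(A,B)\mapsto AB$. We call $Ag$ and $fB$ *whiskerings*. It will be important to treat the two halves of centrality separately.

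**Definition 1** (cf. [11, Definition 5]). A *left-central* 1-cell is a 1-cell $f:A\to A'$ equipped with squares
$$L(f,g):(fB')\circ(Ag)\Rightarrow(A'g)\circ(fB)$$
for all $g:B\to B'$, making the 1-cells $fB$ pseudonatural in $B$. A 2-cell $\sigma$ between left-central 1-cells is *left-central* if the $\sigma B$ form a modification. Dually, a *right-central* 1-cell $g$ is equipped with squares $R(f,g)$ of the same type, whose inverses make $Ag$ pseudonatural in $A$. A *central* cell is both, and the central cells form a bicategory $\mathcal Z(\mathcal B)$.

We call $L$ and $R$ *witnesses*. In the notation of [11], $L(f,g)=\mathsf{lc}^f_g$ and $R(f,g)=(\mathsf{rc}^g_f)^{-1}$.

**Definition 2** ([11, Definition 6]). A *premonoidal bicategory* is a binoidal bicategory with an object $I$ and the following data.

1. Separate pseudonatural adjoint equivalences $\alpha:(AB)C\to A(BC)$, $\lambda:IA\to A$ and $\rho:AI\to A$, with central components.
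2. Invertible separate modifications, with central components,
$$\mathfrak p:A\alpha\circ\alpha\circ\alpha D\Rightarrow\alpha\circ\alpha,\qquad \mathfrak m:A\lambda\circ\alpha\Rightarrow\rho B,$$
$$\mathfrak l:\lambda B\Rightarrow\lambda\circ\alpha,\qquad \mathfrak r:\rho\Rightarrow A\rho\circ\alpha .$$

Here $\alpha D$ is pseudonatural in $D$ through its left witness, $A\alpha$ in $A$ through its right witness, and so on. The witnesses of whiskered 1-cells are recalled in Section 2. The data satisfy the equations of a monoidal bicategory as listed in [15]. These are the associahedron equation $K$ and four unit equations $U_0,U_1,U_2,U_3$, for the lists $(I,A,B,C)$, $(A,I,B,C)$, $(A,B,I,C)$ and $(A,B,C,I)$.

The faces of $K$, $U_0$ and $U_1$ are listed in Appendix A. Some authors omit $U_0$ and $U_3$ for monoidal bicategories. With that convention they should be added to condition (d) of Theorem 17, since each of the other conditions there implies them.

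Reversing the tensor product and replacing $\alpha$ by its adjoint inverse exchanges left with right and $\lambda$ with $\rho$. So every statement has a *mirror*.

### 1.3 Contributions and outline

Our main result, Theorem 17, extends the correspondence of [11] in two directions.

* **Weak actions.** Every essentially surjective map of two-sided actions out of a monoidal bicategory comes, up to biequivalence, from a Freyd bicategory. This Freyd bicategory is unique up to isomorphism.
* **No given values.** A premonoidal bicategory is induced by an action if and only if it satisfies coherence, if and only if
$$L(\rho_A,\lambda_B)=R(\rho_A,\lambda_B)\quad\text{and}\quad L(\lambda_A,\rho_B)=R(\lambda_A,\rho_B)\quad\text{for all }A,B.\tag{$*$}$$
Neither equation follows from the axioms and the other equation (Example 9).

Section 2 shows that, under $(*)$, there are monoidal left and right centres. Section 3 uses them to classify the Freyd structures on a premonoidal bicategory. It also shows that interchange 2-cells need not be central, which answers a question in [11, §5]. Section 4 gives the correspondence.

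The original correspondence needs two amendments. One axiom of [11, Definition 16] must be accompanied by its mirror, and morphisms must preserve witnesses (Example 14). We therefore prove the amended version in full.

Besides [11], the closest work is Femić's [2], on double categories. She considers one-sided centres and equations of the same kind as (C1)–(C3) below, and obtains monoidal structures when the whole double category is "purely central". We make no centrality assumption on general 1-cells. She also reports that an early version of [12] constructs a monoidal bicategory of "pure" maps. We have not compared its hypotheses with ours, and our counterexamples concern the definition published in [11]. Our centres generalize the Drinfeld centre of a monoidal category (see [6]).

## 2 The centres of a premonoidal bicategory

Fix a premonoidal bicategory $\mathcal B$. We begin with a notation that replaces most pasting diagrams.

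Let $t:F\Rightarrow G$ be a separate pseudonatural equivalence. Let $w,w'$ be parallel strings of 1-cells, each moving one variable, and let $\bar t_w,\bar t_{w'}$ be the pasted naturality cells. The *transport* of $c:Fw\Rightarrow Fw'$ is the unique $t_*c:Gw\Rightarrow Gw'$ with
$$(t_*c\circ t)\cdot\bar t_w=\bar t_{w'}\cdot(t\circ c).\tag{1}$$
Transport is bijective and preserves pasting. It satisfies $(s\circ t)_*=s_*t_*$, $(Xt)_*(Xc)=X(t_*c)$ and $(tX)_*(cX)=(t_*c)X$. It sends $F\sigma$ to $G\sigma$ when $\sigma$ is a 2-cell in a single argument. Two transformations related by an invertible separate modification have the same transport. So $\mathfrak p,\mathfrak l,\mathfrak m$ give
$$\alpha_*\alpha_*=(A\alpha)_*\alpha_*(\alpha D)_*,\qquad(\lambda B)_*=\lambda_*\alpha_*,\qquad(\rho B)_*=(A\lambda)_*\alpha_*.\tag{2}$$

For $c=L$ or $c=R$, consider the equations
$$\alpha_*\big(c(f,g)X\big)=c(f,gX),\tag{C1}$$
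$$\alpha_*\,c(fX,g)=c(f,Xg),\tag{C2}$$
$$\alpha_*\,c(Xf,g)=X\,c(f,g).\tag{C3}$$
If $f$ is left-central, (C2) and (C3) *define* left witnesses for $fX$ and $Xf$. If $g$ is right-central, (C1) and (C2) define right witnesses for $gX$ and $Xg$. This is the construction of [11, Proposition 8]. By (B2) and the properties of transport, whiskering becomes a pseudofunctor on left-central cells and on right-central cells. The two remaining equations are conditions.

**Definition 3.** A left-central $f$ is *linear* if $L$ satisfies (C1) for all $g,X$. A right-central $g$ is *linear* if $R$ satisfies (C3) for all $f,X$.

For $f$ left-central and $g$ right-central, write $f\perp g$ if $L(f,g)=R(f,g)$. An unindexed $\alpha,\lambda$ or $\rho$ in this notation stands for all its components. We say that $\mathcal B$ has *commuting unitors* if $\rho\perp\lambda$ and $\lambda\perp\rho$, which is condition $(*)$.

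By (B2), the adjoint inverse of a left-central equivalence has a unique left witness making the unit and counit left-central, and likewise on the right. Call the components of $\alpha,\lambda,\rho$ *basic*. Call a central 1-cell *structural* if it is built from basic 1-cells and identities by whiskering, composition and adjoint inverses.

A class of left-central 1-cells is *closed* if it has the following properties:

* it contains the identities and is stable under composition and left-central isomorphism;
* it contains $f$ whenever it contains an equivalence $e$ and one of $e\circ f$, $f\circ e$.

The linear 1-cells form a closed class, as do the $f$ with $f\perp g$ for a fixed $g$. Indeed, each condition equates two families of squares that respect composition and left-central 2-cells in $f$, and composition with an equivalence is faithful on 2-cells. The same applies on the right.

**Lemma 4.** *Let $f$ be left-central and $g$ right-central.*

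1. *$fX\perp g$ if and only if $f\perp Xg$.*
2. *If $f$ is linear, then $f\perp g$ implies $f\perp gX$, and $f\perp gI$ implies $f\perp g$.*
3. *The 2-cells $\bar\alpha_{X,f,Y}$, $\bar\alpha_{X,Y,f}$ and $\bar\lambda_f$ are left-central. So is $\bar\alpha_{f,X,Y}$ if $f\perp\alpha$, and so is $\bar\rho_f$ if $f\perp\lambda$.*
4. *If $f$ is linear, so is $Yf$. If also $f\perp\alpha$, so is $fY$.*
5. *If $f$ is linear and $h$ is left-central, then $L(f,h)$ is left-central.*

*Proof.* Part 1 holds because both $L$ and $R$ satisfy (C2). In part 2 both satisfy (C1), and $(-)I$ is faithful on 2-cells.

From now on $k$ is an arbitrary 1-cell. Let $t:F\Rightarrow G$ be $\alpha$, $\lambda$ or $\rho$, viewed in one variable. We use two readings of (1).

* (i) The cell $\bar t_f$ is left-central exactly when $(tB)_*L(Ff,k)=L(Gf,k)$ for all $k$.
* (ii) If $f\perp t$, then $(At)_*L(f,Fk)=L(f,Gk)$. For once $R(f,t)$ is replaced by $L(f,t)$, equation (1) is the naturality of $L(f,-)$ at the 2-cell $\bar t_k$.

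For part 3, consider the following table. In each row, (C2) and (C3) show that $\alpha_*\alpha_*c$ and $(A\alpha)_*\alpha_*c'$ both equal the last entry. The third row also uses (ii).

| $c$ | $c'$ | common value |
|---|---|---|
| $L((Xf)Y,k)$ | $L(X(fY),k)$ | $X\,L(f,Yk)$ |
| $L((XY)f,k)$ | $L(X(Yf),k)$ | $X(Y\,L(f,k))$ |
| $L((fX)Y,k)$ | $L(f(XY),k)$ | $L(f,X(Yk))$ |

By (2) we get $(\alpha D)_*c=c'$, and (i) applies. For the unitors, (2) and (ii) give
$$(\lambda B)_*L(If,k)=\lambda_*(I\,L(f,k))=L(f,k),$$
$$(\rho B)_*L(fI,k)=(A\lambda)_*L(f,Ik)=L(f,k).$$

For part 4, apply $(\alpha D)_*$, $\alpha_*$ and $(A\alpha)_*$ in turn:
$$L(Yf,k)X\mapsto(Y\,L(f,k))X\mapsto Y(L(f,k)X)\mapsto Y\,L(f,kX)=\alpha_*L(Yf,kX),$$
$$L(fY,k)X\mapsto L(f,Yk)X\mapsto L(f,(Yk)X)\mapsto L(f,Y(kX))=\alpha_*L(fY,kX).$$
The final arrow uses (ii). By (2) each composite is $\alpha_*\alpha_*$, and cancelling one $\alpha_*$ gives (C1).

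For part 5, let $f:A\to A'$, $h:B\to B'$ and $k:C\to C'$. Left-centrality of $L(f,h)$ at $k$ is a cube with faces
$$L(f,h)C,\quad L(f,h)C',\quad L(fB,k),\quad L(fB',k),\quad L(Ah,k),\quad L(A'h,k).$$
Its transport along $\alpha$ has faces
$$L(f,hC),\quad L(f,hC'),\quad L(f,Bk),\quad L(f,B'k),\quad A\,L(h,k),\quad A'L(h,k).$$
This cube is the naturality of $L(f,-)$ at the 2-cell $L(h,k)$. ∎

The next lemma is where the equations $K$ and $U_i$ enter.

**Lemma 5.** *In every premonoidal bicategory, the basic 1-cells are linear on both sides. Moreover $\alpha\perp\alpha$, $\rho\perp\alpha$ and $\alpha\perp\lambda$.*

*Proof.* By (1), a left-central $f$ is linear exactly when $\bar\alpha_{f,B,X}$ is a modification in $B$.

In the equation $K(A,B,C,D,E)$, let $D$ vary. Every edge is a pseudonatural equivalence in $D$. Six faces are instances of $\mathfrak p$. Two more, $\bar\alpha_{A,\alpha,E}$ and $\bar\alpha_{A,B,\alpha}$, are naturality cells of one pseudonatural transformation at the components of another. These eight faces are invertible modifications in $D$. By (B2) the ninth face $\bar\alpha_{\alpha,D,E}$ is one too, so $\alpha$ is linear on the left.

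The same argument applies to $U_1(A,B,C)$ and $U_0(A,B,C)$ with $B$ varying. The remaining faces there are $\bar\alpha_{\rho_A,B,C}$ and $\bar\alpha_{\lambda_A,B,C}$, so $\rho$ and $\lambda$ are linear on the left. Linearity on the right is the mirror statement. The three commutation relations are proved in Appendix A. ∎

**Proposition 6.** *If a linear left-central $f$ satisfies $f\perp t$ for all basic $t$, then $f\perp t$ for all structural $t$. If $\mathcal B$ has commuting unitors, then all structural 1-cells are linear on both sides, and $s\perp t$ for all structural $s,t$.*

*Proof.* Let $T$ be the least closed class of right-central 1-cells that contains the basic ones and is stable under $g\mapsto gY$. By Lemma 4(2), $f\perp g$ for all $g\in T$.

The class $T'=\{g: Xg\in T\text{ for all }X\}$ is closed. It contains the basic 1-cells, because $\mathfrak p,\mathfrak m,\mathfrak r$ are right-central. It is stable under $g\mapsto gY$, because $\bar\alpha_{X,g,Y}$ is right-central by the mirror of Lemma 4(3). Hence $T\subseteq T'$. So $T$ is stable under both whiskerings and contains every structural 1-cell. This proves the first claim.

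Now assume $(*)$. Five of the nine relations between basic 1-cells are known from $(*)$ and Lemma 5. Up to mirroring, the others are $\lambda\perp\alpha$ and $\rho\perp\rho$.

For the first, Lemma 4(2) gives $\rho_I\perp\alpha D$, so $\rho_I\perp A\alpha$ using $\mathfrak p$. Thus $\rho_IA\perp\alpha$ by Lemma 4(1). Using $\mathfrak m$ and $\alpha\perp\alpha$ we get $I\lambda_A\perp\alpha$. The mirror of Lemma 4(2) gives $\lambda_A\perp\alpha$. By mirroring, $\alpha\perp\rho$ as well.

For the second, $\lambda_B\perp\rho_I$ gives $A\lambda_B\perp\rho_I$ by the mirror of Lemma 4(2). Using $\mathfrak m$ and $\alpha\perp\rho$ we get $\rho_AB\perp\rho_I$, that is, $\rho_A\perp B\rho_I$. Using $\mathfrak r$ and $\rho\perp\alpha$ we get $\rho_A\perp\rho_{BI}$. The cell
$$\bar\rho_{\rho_B}:\rho_B\circ(\rho_BI)\Rightarrow\rho_B\circ\rho_{BI}$$
is right-central by the mirror of Lemma 4(3). Cancelling $\rho_B$ gives a right-central isomorphism $\rho_BI\cong\rho_{BI}$. So $\rho_A\perp\rho_BI$, and $\rho_A\perp\rho_B$ by Lemma 4(2).

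The mirror of the first claim now gives $s\perp t$ for structural $s$ and basic $t$. By Lemma 4(4) and induction, every structural $s$ is linear on the left, and by mirroring also on the right. The first claim then applies to $s$. ∎

**Definition 7.** The *left centre* $\mathcal Z_l(\mathcal B)$ has the objects of $\mathcal B$. Its 1-cells are the linear left-central $f$ with $f\perp t$ for all basic $t$, and its 2-cells are the left-central 2-cells. The *right centre* $\mathcal Z_r(\mathcal B)$ is its mirror.

**Theorem 8.** *Suppose that $\mathcal B$ has commuting unitors. Then $\mathcal Z_l(\mathcal B)$ is a monoidal bicategory, with the whiskerings and structural cells of $\mathcal B$ and with interchange squares $L$. The same data define a left action of $\mathcal Z_l(\mathcal B)$ on $\mathcal B$. Likewise $\mathcal Z_r(\mathcal B)$ is monoidal, with interchange squares $R$, and acts on the right.*

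*Proof.* The 1-cells of $\mathcal Z_l(\mathcal B)$ form a closed class, which contains the structural 1-cells by Proposition 6. Let $f$ belong to it and let $t$ be basic. Then $fX$ and $Xf$ are linear by Lemma 4(4). We have $fX\perp t$ because $f\perp Xt$ by Proposition 6, and $Xf\perp t$ by the mirror of Lemma 4(2). So the class is stable under whiskering.

By Lemma 4(5), the squares $L(f,h)$ are 2-cells of $\mathcal Z_l(\mathcal B)$. They are natural and functorial in $h$ by Definition 1, and in $f$ by the definitions of 2-cells and composition in $\mathcal Z_l(\mathcal B)$. By (B1) they define a tensor pseudofunctor.

The naturality cells of $\alpha,\lambda,\rho$ lie in $\mathcal Z_l(\mathcal B)$ by Lemma 4(3). Equations (C1)–(C3) say that $\alpha$ commutes with the interchange squares of each pair of variables. So $\alpha$ is pseudonatural.

The cells $\mathfrak p,\mathfrak m,\mathfrak l,\mathfrak r$ are left-central by assumption. Their modification laws in $\mathcal Z_l(\mathcal B)$ differ from those in $\mathcal B$ only by having $L(f,t)$ in place of $R(f,t)$, with $t$ basic, and these squares are equal. The equations $K$ and $U_i$ hold because they hold in $\mathcal B$.

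Since $L(f,g)$ is defined for arbitrary $g$, the same verification applies when the last variable ranges over $\mathcal B$. This gives the action. ∎

### 2.1 Examples of incoherent premonoidal bicategories

**Example 9.** Define a 2-category whose objects are the nonempty words in two letters $I$ and $x$. There is one 1-cell $A\to B$ if the two words contain $x$ equally often, and none otherwise. The 2-cells on each 1-cell form the group $\mathbb Z/2$, and both compositions are addition. The tensor product is concatenation, and whiskering preserves the labels of 2-cells. The 1-cells $\alpha,\lambda,\rho$ are then forced.

Let $u$ be a function from words to $\mathbb Z/2$ such that $u(AB)+u(A)$ depends only on $B$ and the number of letters $x$ in $A$. For $g:B\to B'$, put
$$\mathfrak m_{A,B}=u(B),\qquad\mathfrak l_{A,B}=u(AB)+u(A),$$
$$L(\rho_A,g)=u(B)+u(B'),\qquad L(\lambda_A,g)=u(AB)+u(AB').$$
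Let $\mathfrak p$, $\mathfrak r$, all naturality cells of $\alpha,\lambda,\rho$, and all other basic witnesses be $0$. We check the axioms.

* The witnesses are additive in $g$, hence pseudonatural.
* The modification laws for $\mathfrak m$ and $\mathfrak l$ in $B$ are the two formulas for $L$. In $A$ they hold because $\mathfrak m$ is constant and by the hypothesis on $u$. The laws for $\mathfrak p$ and $\mathfrak r$ involve only zeros.
* We have $L(fX,g)=L(f,Xg)$ and $L(Xf,g)=L(f,g)$. So the left witnesses agree for each of the pairs $(A\lambda_B,\rho_AB)$, $(\lambda_AB,\lambda_{AB})$ and $(\rho_{AB},A\rho_B)$. Hence $\mathfrak m,\mathfrak l,\mathfrak r$ are central, and $\mathfrak p$ is trivially so.
* The equations $K$ and $U_3$ involve only zeros. The equations $U_0,U_1,U_2$ read
$$\mathfrak l_{A,B}+\mathfrak l_{AB,C}=\mathfrak l_{A,BC},\qquad\mathfrak m_{A,BC}+\mathfrak l_{B,C}=\mathfrak m_{A,B},\qquad\mathfrak m_{AB,C}=\mathfrak m_{B,C},$$
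and hold by substitution.

In this premonoidal bicategory, $\rho_A\perp\lambda_B$ means $u(IB)=u(B)$, and $\lambda_A\perp\rho_B$ means $u(ABI)=u(AB)$.

First let $u(w)=1$ exactly when $w$ begins with $x$. Then $\lambda\perp\rho$ holds and $\rho\perp\lambda$ fails. Next let $u(w)$ count, modulo 2, the letters $I$ that have an $x$ somewhere to their left. Then $\rho\perp\lambda$ holds and $\lambda\perp\rho$ fails. So the two equations in $(*)$ are independent.

## 3 Freyd bicategories

We restate [11, Definition 16] in our notation. Equations between cells of $\mathcal B$ and images of cells of $\mathcal V$ are read modulo the icons $\theta$ and $\zeta$.

**Definition 10.** A *Freyd bicategory* consists of a monoidal bicategory $\mathcal V$, a premonoidal bicategory $\mathcal B$ with the same objects, tensor product of objects and unit, and an identity-on-objects pseudofunctor $J:\mathcal V\to\mathcal B$. It is equipped with invertible icons $\theta:A(Jg)\Rightarrow J(Ag)$ and $\zeta:(Jf)B\Rightarrow J(fB)$, and with witnesses making each $Jf$ central. The axioms are as follows.

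* **(F0)** $J$ sends the components and naturality cells of $\alpha,\lambda,\rho$, and the cells $\mathfrak p,\mathfrak m,\mathfrak l,\mathfrak r$, to those of $\mathcal B$.
* **(F1)** The witnesses lift $J$ to a pseudofunctor into $\mathcal Z(\mathcal B)$, and $\theta,\zeta$ are central.
* **(F2)** The witnesses of $J\alpha,J\lambda,J\rho$ are those of $\alpha,\lambda,\rho$.
* **(F3)** Each $Jf$ is linear on the left.
* **(F4)** $L(Jf,Jg)=J(c(f,g))=R(Jf,Jg)$, where $c$ is interchange in $\mathcal V$.

We call it *two-sided* if each $Jf$ is also linear on the right. Its *values* are the central 1-cells $Jf$.

Suppose that $(J,\theta,\zeta)$ satisfies (F0) and that $\mathcal B$ has commuting unitors. A *monoidal lift* of $J$ to $\mathcal Z_l(\mathcal B)$ is a lift of $J$, $\theta$ and $\zeta$ along the forgetful pseudofunctor that preserves the basic 1-cells and the interchange squares. Monoidal lifts to $\mathcal Z_r(\mathcal B)$ are defined in the same way.

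**Proposition 11.** *In any Freyd bicategory, $\mathcal B$ has commuting unitors. If $\mathcal B$ has commuting unitors and $(J,\theta,\zeta)$ satisfies (F0), then two-sided Freyd structures on it correspond bijectively to pairs of monoidal lifts*
$$\mathcal Z_l(\mathcal B)\longleftarrow\mathcal V\longrightarrow\mathcal Z_r(\mathcal B).$$

*Proof.* Axioms (F2) and (F4) give $Jf\perp t$ and $t\perp Jf$ for basic $t$, and in particular $(*)$. So in the two-sided case each value lies in both centres. Each of (F1), (F2) and (F4) is the conjunction of a statement about left witnesses and one about right witnesses. The left statements and (F3) define a monoidal lift to $\mathcal Z_l(\mathcal B)$. The right statements and the mirror of (F3) define one to $\mathcal Z_r(\mathcal B)$. ∎

We can now say which 1-cells can be taken together as values.

**Proposition 12.** *Let $\mathcal B$ have commuting unitors, and let $S$ be a class of central 1-cells. There is a two-sided Freyd bicategory $\mathcal V\to\mathcal B$ whose values include $S$ if and only if every member of $S$ lies in both centres and $fX\perp g$ for all $f,g\in S$ and all objects $X$.*

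*Proof.* Necessity follows from Proposition 11, (F4) and the centrality of $\zeta$.

For sufficiency, let $f,g$ be central 1-cells lying in both centres, and write $f\bowtie g$ if $fX\perp g$ for all $X$. This holds whenever $f$ or $g$ is structural, by Proposition 6 and Theorem 8. It implies $f\perp g$, because $\bar\rho_f$ is left-central and $\rho\perp g$.

For fixed $g$, the relation is stable under composition in $f$. It is also stable under whiskering $f$. Indeed, $f(YX)\perp g$ gives $(fY)X\perp g$ through the left-central cell $\bar\alpha_{f,Y,X}$. Similarly $Y(fX)\perp g$, which holds by the mirror of Lemma 4(2), gives $(Yf)X\perp g$ through $\bar\alpha_{Y,f,X}$. By Lemma 4(1) the relation is its own mirror, so it has the same stability properties in $g$.

Let $\mathcal V$ be the locally full sub-bicategory of $\mathcal Z(\mathcal B)$ on the 1-cells generated by $S$ and the structural 1-cells under composition and whiskering. We have shown that $L=R$ on $\mathcal V$. By Lemma 4 and its mirror, the interchange and naturality cells are therefore central on both sides. The proof of Theorem 8 now makes $\mathcal V$ monoidal. The forgetful pseudofunctor satisfies (F0)–(F4) and the mirror of (F3) by construction. ∎

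### 3.1 Examples of Freyd structures

**Example 13 (no largest choice of values).** Regard the monoidal category of $\mathbb Z/2$-graded sets as a one-object bicategory. Make it premonoidal by taking both whiskerings and all structural cells to be identities. A witness is then a half-braiding. The left centre is the Drinfeld centre, with its braiding as interchange.

Let $g$ be a singleton in degree 1, with both witnesses given by the symmetry. Let $f=\{1,2,3\}$ in degree 0. Each involution of $f$ gives a half-braiding, which applies the involution when passing an element of degree 1. Give $f$ the left and right witnesses determined by transpositions $a$ and $b$.

Then $f\perp f$ and $g\perp g$. By Proposition 12, each of $f$ and $g$ is a value of some Freyd structure. But $L(f,g)=a$ and $R(f,g)=\mathrm{id}$, so no Freyd structure has both as values. Moreover, if $ab\ne ba$ then $L(f,g)$ is not right-central. So the interchange 2-cell of two central 1-cells need not be central.

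**Example 14 (the two amendments).** Let $\mathcal B$ have the natural numbers as objects and only endomorphisms as 1-cells. The 1-cells $n\to n$ are pairs $(x,y)$ of vectors in $(\mathbb Z/2)^n$, composed by addition. Each has $\mathbb Z/2$ as its group of 2-cells, and there are no other 2-cells. Whiskering pads vectors with zeros and preserves the labels of 2-cells. All structural cells are identities.

Let $\mathcal V$ consist of the 1-cells $(0,y)$ and their identity 2-cells, and let $J$ be the inclusion. Put $L=0$, and let $R((x,y),(0,y'))$ be one of
$$0,\qquad\Big(\sum_ix_i\Big)\Big(\sum_jy'_j\Big),\qquad x_1\sum_jy'_j,$$
where $x_1=0$ for the empty vector. Each choice is biadditive, satisfies (C1) and (C2), and vanishes on pairs of values. So each defines a Freyd bicategory.

The third choice violates (C3), so it is not two-sided. By Appendix B.1, no Freyd action induces these witnesses.

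The first two choices are two-sided and have the same $(J,\theta,\zeta)$. Yet their right actions are not isomorphic: all 1-cells are endomorphisms, so conjugation by an icon does not change an interchange square. Morphisms of Freyd bicategories must therefore take account of the witnesses.

## 4 Freyd bicategories and weak actions

As in [11], we extract the notion of action from that of a tricategory.

**Definition 15.** A *biaction* of a monoidal bicategory $\mathcal V$ on a bicategory $\mathcal C$ consists of pseudofunctors $\triangleright:\mathcal V\times\mathcal C\to\mathcal C$ and $\triangleleft:\mathcal C\times\mathcal V\to\mathcal C$ with the following data. There is a copy of each of $\alpha,\lambda,\rho,\mathfrak p,\mathfrak m,\mathfrak l,\mathfrak r$ for each choice of one *marked* variable to range over $\mathcal C$. These five pseudonatural adjoint equivalences and ten invertible modifications satisfy $K$ and the $U_i$, for every choice of marked variable.

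Thus each tensor word $F$ with a marked variable defines a pseudofunctor $F^{\mathcal C}$. The monoidal structure makes $\mathcal V$ itself a biaction.

**Definition 16.** A *map of biactions* is a pseudofunctor $H:\mathcal C\to\mathcal D$ with the following data.

1. Pseudonatural equivalences $\theta:X\triangleright HB\to H(X\triangleright B)$ and $\zeta:HB\triangleleft X\to H(B\triangleleft X)$. Iterating them gives $\Theta_F:F^{\mathcal D}H\Rightarrow HF^{\mathcal C}$ for each marked word $F$.
2. For each of the five transformations $t:F\Rightarrow G$, an invertible modification $\omega^t:\Theta_G\circ t^{\mathcal D}H\Rrightarrow Ht^{\mathcal C}\circ\Theta_F$.

Pasting these with naturality cells gives a modification $\omega^u$ for each composite $u$ of whiskered structural transformations. For each of the ten modifications $\sigma:u\Rrightarrow v$, we require
$$\omega^v\cdot(\Theta\circ\sigma^{\mathcal D}H)=(H\sigma^{\mathcal C}\circ\Theta)\cdot\omega^u.\tag{3}$$

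Maps compose by pasting. A map is *0-strict* if it is the identity on objects, $\theta$ and $\zeta$ are icons, and each $\omega^t$ has identity components.

A *Freyd action* [11, Definition 22] is precisely a biaction on $\mathcal B$ together with a 0-strict map $J:\mathcal V\to\mathcal B$. In that presentation, the middle copy of $\alpha$ is called $\kappa$ and six of the modifications belong to the two actions. The other four are determined by (3), and their modification laws are the equations of [11, Appendix A]. The remaining instances of $K$ and $U_i$ are images under $J$ of those in $\mathcal V$.

Fix $J$. The category $\mathbf{FreydAct}(J)$ has Freyd actions as objects. Its morphisms are pairs of icons $\triangleright\Rightarrow\triangleright'$ and $\triangleleft\Rightarrow\triangleleft'$ that commute with $\theta$, $\zeta$ and the five transformations.

The category $\mathbf{FreydBicat}_2(J)$ has two-sided Freyd bicategories as objects. Its morphisms are families of icons between the whiskering pseudofunctors that commute with $\theta$, $\zeta$, the naturality cells of $\alpha,\lambda,\rho$, and the witnesses of values. In both categories, compatibility with the modifications is automatic, since $\theta$ and $\zeta$ determine them.

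Finally, any pseudofunctor $H:\mathcal V\to\mathcal C$ factors as
$$\mathcal V\xrightarrow{J}\mathcal C_H\xrightarrow{E}\mathcal C,$$
where $\mathcal C_H$ has the objects of $\mathcal V$ and hom-categories $\mathcal C(HA,HB)$. If $H$ is surjective on objects up to equivalence, then $E$ is a biequivalence.

**Theorem 17 (correspondence).**

1. *Let $\mathcal V$ be a monoidal bicategory and $J:\mathcal V\to\mathcal B$ an identity-on-objects pseudofunctor. Then $\mathbf{FreydAct}(J)\simeq\mathbf{FreydBicat}_2(J)$. Up to isomorphism, the two actions are the restrictions of the actions of $\mathcal Z_l(\mathcal B)$ and $\mathcal Z_r(\mathcal B)$ along the monoidal lifts of $J$.*

2. *Let $H:\mathcal V\to\mathcal C$ be any map of biactions. There is a two-sided Freyd bicategory $J:\mathcal V\to\mathcal C_H$ such that $H$ is the composite of its Freyd action with a map of biactions on $E$. It is unique up to isomorphism. In particular, every essentially surjective map of biactions out of $\mathcal V$ is a Freyd action followed by a biequivalence.*

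3. *For a premonoidal bicategory $\mathcal B$, the following are equivalent:*
   * *(a) its premonoidal structure is induced by a Freyd action;*
   * *(b) it underlies a Freyd bicategory, two-sided or not;*
   * *(c) it is coherent: parallel 2-cells built formally, over object variables, from the structural data and the witnesses between structural 1-cells are equal;*
   * *(d) it has commuting unitors.*

   *There are premonoidal bicategories that do not satisfy these conditions.*

The equivalence in part 1 is the amended form of [11, Theorem 23], and uses the constructions given there. The theorem is proved in Appendix B.

## 5 Conclusions

**Summary.** The strictness in the definition of Freyd action loses no generality. The premonoidal bicategories that arise from actions are exactly the coherent ones, and they are singled out by the two equations $(*)$. This suggests adding $(*)$ to the definition of premonoidal bicategory. There may be no largest bicategory of values, and the role of the centre passes to the pair $\mathcal Z_l(\mathcal B)$, $\mathcal Z_r(\mathcal B)$.

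**Perspectives.** We have not treated the expected descriptions of Freyd bicategories as two-dimensional arrows, or of closed ones as strong pseudomonads [11, 12]. By Theorem 17(2), a construction of Freyd bicategories from such data need only produce a weak map of biactions.

## References

1. P. F. Faul, G. Manuell and J. Siqueira. *2-dimensional bifunctor theorems and distributive laws.* arXiv:2010.07926.
2. B. Femić. *Premonoidal and Kleisli double categories.* arXiv:2401.17494.
3. R. Gordon, A. J. Power and R. Street. *Coherence for tricategories.* Mem. Amer. Math. Soc. 117, 1995.
4. J. W. Gray. *Formal Category Theory: Adjointness for 2-Categories.* Lecture Notes in Math. 391, 1974.
5. N. Gurski. *Coherence in Three-Dimensional Category Theory.* Cambridge University Press, 2013.
6. A. Joyal and R. Street. *Tortile Yang–Baxter operators in tensor categories.* J. Pure Appl. Algebra 71, 1991.
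7. G. M. Kelly. *On MacLane's conditions for coherence of natural associativities, commutativities, etc.* J. Algebra 1, 1964.
8. P. B. Levy. *Call-By-Push-Value: A Functional/Imperative Synthesis.* Kluwer, 2003.
9. P. B. Levy, J. Power and H. Thielecke. *Modelling environments in call-by-value programming languages.* Inform. and Comput. 185, 2003.
10. S. Mac Lane. *Natural associativity and commutativity.* Rice Univ. Studies 49, 1963.
11. H. Paquet and P. Saville. *Effectful semantics in 2-dimensional categories: premonoidal and Freyd bicategories.* ACT 2023. arXiv:2312.14964.
12. H. Paquet and P. Saville. *Effectful semantics in bicategories: strong, commutative, and concurrent pseudomonads.* LICS 2024. arXiv:2304.11014.
13. J. Power and E. Robinson. *Premonoidal categories and notions of computation.* Math. Structures Comput. Sci. 7, 1997.
14. J. D. Stasheff. *Homotopy associativity of H-spaces I.* Trans. Amer. Math. Soc. 108, 1963.
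15. M. Stay. *Compact closed bicategories.* Theory Appl. Categ. 31, 2016. arXiv:1301.1053.

## A The commutation relations in Lemma 5

We first turn equations between structural 2-cells into equations in an abelian group.

Fix a list of object variables and their values in $\mathcal B$. Consider the bracketed words that contain these variables once each, in order, together with any number of copies of $I$. An *edge* between words is a whiskered instance of $\alpha$, $\lambda$ or $\rho$.

Identifying isomorphic 1-cells of $\mathcal B$ gives a premonoidal category, whose centre is monoidal [13]. By Mac Lane's coherence theorem [10], parallel zigzags of edges therefore have isomorphic values in $\mathcal B$. Fix a word $W$. We can then choose an equivalence $e_w:w\to W$ for each word $w$, and an isomorphism $\varepsilon_s:e_{w'}\circ s\Rightarrow e_w$ for each edge $s:w\to w'$. Extend $\varepsilon$ to paths by pasting.

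Let $u,v:w\to w'$ be paths and $\sigma:u\Rightarrow v$ an invertible 2-cell. There is a unique $[\sigma]$ in the abelian group $\mathrm{Aut}(\mathrm{Id}_W)$ with
$$\varepsilon_v\cdot(e_{w'}\circ\sigma)\cdot\varepsilon_u^{-1}=[\sigma]\circ e_w .$$
The value $[\sigma]$ is additive under vertical composition. By the interchange law it is unchanged when $\sigma$ is composed with an edge on either side. So the value of a pasting is the sum of the values of its faces. For fixed $u,v$, the value determines $\sigma$. We drop the brackets from now on.

**The relation $\alpha\perp\alpha$.** Consider the four-dimensional associahedron on six letters $A,\dots,F$ [14]. Each of its fourteen facets carries an equation that holds in $\mathcal B$:

* seven are instances or whiskerings of $K$;
* four are the modification laws of $\mathfrak p$, one for each variable, at a component of $\alpha$;
* three are the naturality of $\bar\alpha$, one for each variable, at a component of $\mathfrak p$.

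Each equation says that the sum of the values over the oriented boundary of the facet is zero. Every 2-face lies in two facets, which induce opposite orientations on it.

The pentagonal faces are labelled by $\mathfrak p$, and the squares formed by two nested associators are labelled by $\bar\alpha$. These labels are the same in both facets. There is exactly one other face, the square formed by $\alpha_{A,B,C}$ and $\alpha_{D,E,F}$. It is labelled $L(\alpha,\alpha)$ in the law for $\mathfrak p_{A,B,C,-}$, and $R(\alpha,\alpha)$ in the law for $\mathfrak p_{-,D,E,F}$. Summing the fourteen equations gives $L(\alpha,\alpha)=R(\alpha,\alpha)$.

**The relation $\rho\perp\alpha$.** This calculation is a two-dimensional analogue of Kelly's argument [7]. We work with the list $(A,I,B,C,D)$. Write $\rho=\rho_A$ and $\lambda=\lambda_B$, and write $L$ and $R$ for the two witnesses on $(\rho_A,\alpha_{B,C,D})$. The axioms say that the following expressions vanish:

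$$\begin{aligned}
K={}&\mathfrak p_{A,I,B,C}D+\mathfrak p_{A,I,BC,D}+\mathfrak p_{AI,B,C,D}-A\mathfrak p_{I,B,C,D}-\mathfrak p_{A,IB,C,D}-\mathfrak p_{A,I,B,CD}\\
&-\bar\alpha_{\alpha,C,D}-\bar\alpha_{A,\alpha,D}-\bar\alpha_{A,I,\alpha},\\
U_0={}&\mathfrak p_{I,B,C,D}+\mathfrak l_{B,C}D+\mathfrak l_{BC,D}-\bar\lambda_\alpha-\mathfrak l_{B,CD}-\bar\alpha_{\lambda,C,D},\\
U_1(X,Y)={}&\mathfrak p_{A,I,X,Y}+\mathfrak m_{A,XY}-\bar\alpha_{\rho,X,Y}+A\mathfrak l_{X,Y}+\bar\alpha_{A,\lambda_X,Y}-\mathfrak m_{A,X}Y.
\end{aligned}$$

The modification laws of $\mathfrak p$ at $\rho_A$ and at $\lambda_B$, and of $\mathfrak m$ at $\alpha_{B,C,D}$, give three more vanishing expressions:

$$\begin{aligned}
P_1={}&\mathfrak p_{A,B,C,D}+\bar\alpha_{\rho B,C,D}+\bar\alpha_{\rho,B,CD}-\bar\alpha_{\rho,B,C}D-\bar\alpha_{\rho,BC,D}+R-\mathfrak p_{AI,B,C,D},\\
P_2={}&\mathfrak p_{A,B,C,D}+\bar\alpha_{A\lambda,C,D}+\bar\alpha_{A,\lambda,CD}-\bar\alpha_{A,\lambda,C}D-\bar\alpha_{A,\lambda C,D}-A\bar\alpha_{\lambda,C,D}-\mathfrak p_{A,IB,C,D},\\
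M={}&\mathfrak m_{A,B(CD)}+L-A\bar\lambda_\alpha-\bar\alpha_{A,I,\alpha}-\mathfrak m_{A,(BC)D}.
\end{aligned}$$

The naturality of $\bar\alpha$ at $\mathfrak m_{A,B}$ and at $\mathfrak l_{B,C}$ gives two more:

$$\begin{aligned}
N_1={}&(\mathfrak m_{A,B}C)D+\bar\alpha_{\rho B,C,D}-\bar\alpha_{A\lambda,C,D}-\bar\alpha_{\alpha,C,D}-\mathfrak m_{A,B}(CD),\\
N_2={}&(A\mathfrak l_{B,C})D+\bar\alpha_{A,\lambda_{BC},D}+\bar\alpha_{A,\alpha,D}-\bar\alpha_{A,\lambda C,D}-A(\mathfrak l_{B,C}D).
\end{aligned}$$

Whiskering an equation of 2-cells gives another one. So the termwise whiskerings $U_1(B,C)D$ and $AU_0$ also vanish. Cancelling terms, we find
$$K-U_1(B,C)D-U_1(BC,D)+U_1(B,CD)+AU_0+P_1-P_2-M-N_1+N_2=R-L.$$
Hence $L=R$. The relation $\alpha\perp\lambda$ is the mirror of this one. ∎

## B Proofs for Section 4

### B.1 From Freyd actions to Freyd bicategories and back

We decompose a Freyd action using (B1) and compare the pieces with Definition 10. Each step is reversible.

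**Pseudofunctors.** Put $Xb=X\triangleright b$ and $aY=a\triangleleft Y$. This is a binoidal structure. The restrictions of $\theta$ and $\zeta$ to the marked variable are the icons of Definition 10. Combining them with the restrictions to the unmarked variable gives invertible icons
$$f\triangleright B\cong J(fB)\cong(Jf)B,\qquad A\triangleleft g\cong J(Ag)\cong A(Jg).$$
After replacing the action by an isomorphic one, we may assume that these composites are identities.

What remains of $\triangleright$ and $\triangleleft$ is their interchange squares, which we name $L(Jf,b)$ and $R(a,Jg)$. Their laws in $b$ and $a$ say that values are central. Their laws in $f$ and $g$ say that $J$ lifts to $\mathcal Z(\mathcal B)$. That $\theta$ and $\zeta$ commute with the interchange squares is (F4).

**Transformations.** The five transformations have the components $J\alpha,J\lambda,J\rho$. Their naturality cells in the marked variables make $\alpha,\lambda,\rho$ separate transformations on $\mathcal B$. The modification laws of the $\omega^t$ in those variables are (F0) for naturality cells.

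In an unmarked variable, the law of $\omega^t$ forces the naturality cell to be the image of that in $\mathcal V$. By (F0), this is the naturality cell of $\mathcal B$ at a value. Commutation with the interchange squares of two unmarked variables is the image of the same equation in $\mathcal V$.

There remain six equations, each for the marked variable of a copy of $\alpha$ and one other variable.

| marked | other | equation | meaning |
|---|---|---|---|
| third | first | (C2) for $L$ | $\zeta$ is left-central |
| third | second | (C3) for $L$ | $\theta$ is left-central |
| first | second | (C1) for $R$ | $\zeta$ is right-central |
| first | third | (C2) for $R$ | $\theta$ is right-central |
| second | first | (C1) for $L$ | values are linear on the left |
| second | third | (C3) for $R$ | values are linear on the right |

In the first four rows, the equation says that the chosen witness of $J(fY)$ or $J(Xg)$ agrees with the witness obtained by whiskering. So the six equations are the rest of (F1), together with (F3) and its mirror.

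**Modifications.** Equation (3) forces their components, as (F0) does. In an unmarked variable, the modification law is the image of that in $\mathcal V$.

In the marked variable, the edges $t\triangleright B$ and $A\triangleleft t$ have naturality cells $L(Jt,b)$ and $R(a,Jt)^{-1}$. So these ten laws are the ten separate modification laws of Definition 2, with the basic witnesses given by (F2). The components are central, being pastings of $\theta$, $\zeta$ and images of 2-cells of $\mathcal V$. On both sides of the comparison, $K$ and the $U_i$ are images of the equations in $\mathcal V$.

Thus every Freyd action determines a two-sided Freyd bicategory. Every two-sided Freyd bicategory arises in this way, from the actions
$$f\triangleright b=(X'b)\circ((Jf)B),\qquad a\triangleleft g=(A'(Jg))\circ(aY),$$
with interchange squares $L$ and $R$. These are the restrictions of the actions of Theorem 8 along the lifts of Proposition 11.

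**Morphisms.** By (B1), an icon $\triangleright\Rightarrow\triangleright'$ is a separate icon that commutes with the interchange squares, and likewise for $\triangleleft$. The marked parts are icons between the whiskering pseudofunctors. Compatibility with $\theta$ and $\zeta$ forces the unmarked part of each to be the marked part of the other, evaluated at values. Commuting with the interchange squares then means preserving $L(Jf,b)$ and $R(a,Jg)$.

Compatibility with the five transformations is checked one variable at a time. In a marked variable it is the condition on naturality cells in $\mathbf{FreydBicat}_2(J)$. In an unmarked variable it follows from compatibility with $\theta$ and $\zeta$. So the comparison functor is full and faithful, which proves part 1.

### B.2 From weak actions to Freyd actions

Let $(H,\theta,\zeta,\omega)$ be a map of biactions, and put $\mathcal B=\mathcal C_H$. Recall that $E$ is the identity on hom-categories.

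**Pseudofunctors.** Apply (B2) to the pseudofunctor $(X,B)\mapsto X\triangleright EB$ on $\mathcal V\times\mathcal B$ and the equivalences $\theta_{X,B}:X\triangleright EB\to E(XB)$. We obtain a pseudofunctor $\triangleright:\mathcal V\times\mathcal B\to\mathcal B$ with $X\triangleright B=XB$, and a pseudonatural equivalence $\theta^E$ with the components of $\theta$.

Restricting along $J$ gives one solution of the corresponding transport problem on $\mathcal V\times\mathcal V$. The pair $(J\circ\otimes,\theta)$ is another. So there is a unique invertible icon $\theta^J$ with $\theta=E\theta^J\circ\theta^E$. Construct $\triangleleft$, $\zeta^E$ and $\zeta^J$ in the same way. By induction on $F$ and naturality in 2-cells,
$$\Theta^H_F=E\Theta^J_F\circ\Theta^E_FJ,\tag{4}$$
and each $\Theta^J_F$ is an invertible icon.

**Transformations.** Let $t:F\Rightarrow G$ be one of the five transformations. By (B2), the 1-cells $Jt$ carry a unique pseudonatural structure $t^{\mathcal B}$ for which the components of $\omega^t$ form a modification
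$$\omega^{t,E}:\Theta^E_G\circ t^{\mathcal C}E\Rrightarrow Et^{\mathcal B}\circ\Theta^E_F.$$
Restrict along $J$ and use (4). Then $\Theta^J_G\circ t^{\mathcal B}J\circ(\Theta^J_F)^{-1}$ and $Jt$ are two pseudonatural structures on the same 1-cells, and both make $\omega^t$ a modification. By (B2) they are equal. So the identity 2-cells form a modification $\omega^{t,J}$.

**Modifications.** For each composite $u$ of whiskered structural transformations, $\omega^{u,H}$ is the pasting of $\omega^{u,E}$ with $E\omega^{u,J}$. It suffices to check this on single edges. For an unwhiskered edge, the first two cells have the same components and the third is an identity. For a whiskered edge, it is the equation $\theta=E\theta^J\circ\theta^E$, or its analogue for $\zeta$, read on naturality cells.

For each of the ten modifications $\sigma:u\Rrightarrow v$, define the components of $\sigma^{\mathcal B}$ by equation (3) for $J$. By the preceding paragraph, (3) for $H$ becomes
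$$E\sigma^{\mathcal B}\circ\Theta^E=\omega^{v,E}\cdot(\Theta^E\circ\sigma^{\mathcal C}E)\cdot(\omega^{u,E})^{-1},$$
which is (3) for $E$. The right-hand side is a modification, so $\sigma^{\mathcal B}$ is one by (B2). Modulo the icons, the equations $K$ and $U_i$ in $\mathcal B$ are images of those in $\mathcal V$.

So $J$ is a Freyd action, $E$ is a map of biactions, and their composite is $H$.

**Uniqueness.** In any such factorization, $J$ is 0-strict. So $\theta^E$, $\zeta^E$ and $\omega^{t,E}$ must have the components of $\theta$, $\zeta$ and $\omega^t$. The only choices are therefore the two extensions made in the first step. Different choices are related by unique invertible icons commuting with $\theta^E$ and $\zeta^E$. All the later data were uniquely determined, so these icons commute with them too and form an isomorphism in $\mathbf{FreydAct}(J)$. Part 2 now follows from part 1.

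### B.3 The range of the correspondence

Condition (a) implies (b) by B.1.

Assume (b). By (F0), (F1), (F2) and (F4), each formal structural 2-cell of $\mathcal B$ is, modulo the icons, the image of the same formal 2-cell of $\mathcal V$, with both $L$ and $R$ read as interchange. So (B3) gives (c).

The two sides of each equation in $(*)$ are parallel formal 2-cells, so (c) implies (d).

Finally, assume (d). Proposition 12 with $S=\varnothing$ gives a two-sided Freyd bicategory on $\mathcal B$, and B.1 gives (a).

Example 9 shows that (d) can fail. ∎
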